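\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\newcommand\dC{\mathbb{C}}
\newcommand\dP{\mathbb{P}}
\newcommand\cN{\mathcal{N}}
\newcommand\cE{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\meas}{meas}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Sharp conditions for exponential polynomials to have Fatou and non-escaping sets of finite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We characterize the exponents $p_j$ for which the Fatou set and the complement of the fast escaping set of $f=\sum Q_je^{p_j}$ have finite Lebesgue measure for all non-zero polynomials $Q_j$. For the class studied by Wolff, in any degree $d\ge2$, we show that a given $f$ and all its non-zero multiples have this property if and only if $(1+\max_j|Q_je^{p_j}|^2)^{-1}$ is integrable. For $d=1$ integrability suffices for almost all coefficients, but not for all.
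\end{abstract}

\section{Introduction and results}

For a transcendental entire function $f$ with iterates $f^n$, the \emph{Fatou set} $F(f)$ is the largest open set on which $(f^n)$ is normal, and the \emph{Julia set} is $J(f):=\dC\setminus F(f)$. The \emph{escaping set} $I(f)$ consists of the points whose orbits tend to $\infty$. It contains the \emph{fast escaping set} of Bergweiler and Hinkkanen \cite{BH},
$$A(f):=\{z:\ |f^{n+l}(z)|\ge M^n(R,f)\text{ for some }l\ge0\text{ and all }n\ge1\}.$$
Here $M^n(\cdot,f)$ is the $n$-th iterate of the maximum modulus and $R$ is any sufficiently large number. See \cite{B93,BR} for background. We ask when the completely invariant set
$$X(f):=\dC\setminus(A(f)\cap J(f))$$
has finite Lebesgue measure. Note that it contains both $F(f)$ and $\dC\setminus I(f)$.

McMullen \cite{McM} proved that $J(\sin(az+b))$, $a\neq0$, has positive measure. Sixsmith \cite{Six} and Bergweiler and Chyzhykov \cite{BC} extended this to classes of exponential sums. Bergweiler \cite{B18} gave a criterion for $X(f)$ to have finite \emph{logarithmic} area near $\infty$, and Schubert \cite{Sch} and Zhang and Yang \cite{ZY} obtained finite measure in a period strip for certain periodic functions. In the whole plane, Hemke \cite[Theorem 5.1]{Hem} proved $\meas(\dC\setminus I(f))<\infty$ for
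\begin{equation}\label{eq_hemke}
f=Q_1e^{P}+Q_2e^{-P},
\end{equation}
with polynomials $Q_1,Q_2\not\equiv0$ and $P$, provided $\deg P\ge3$. These results are surveyed in \cite[Section 9.2]{BR}.

By an \emph{exponential polynomial} we mean a function
\begin{equation}\label{eq_general}
f=\sum_{j=1}^NQ_je^{p_j},
\end{equation}
where $Q_j\not\equiv0$ and $p_j$ are polynomials, $p_j-p_k$ is non-constant for $j\ne k$, and $d:=\max_j\deg p_j\ge1$. The work closest to ours is that of Wolff \cite{Wol}, who considered the case
\begin{equation}\label{eq_class}
p_j(z)=b_jz^d+P_j(z),\qquad \deg P_j<d,\qquad b_1,\dots,b_N\in\dC\setminus\{0\}\text{ distinct}.
\end{equation}
For $d\ge3$ she proved $\meas X(f)<\infty$ in two situations \cite[Theorems 1.1 and 1.3]{Wol}. Either $0$ is interior to the convex hull of the $b_j$, or there are $j,k$ with
\begin{equation}\label{eq_wolff}
b_j/b_k<0\qquad\text{and}\qquad\deg(P_j/b_j-P_k/b_k)\le d-3.
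\end{equation}
She also showed that the measure is infinite for $\sin z$, $\sin(z^2)$ and $e^{iz}\sinh(z^3)$.

Our first theorem has no hypothesis on $d$, on the arguments of the $b_j$, or on the $P_j$. Put
$$m(z):=\max_j|Q_j(z)e^{p_j(z)}|\qquad\text{and}\qquad\Phi(f):=\int_\dC\frac{1}{1+m^2}.$$
All integrals over plane sets are taken with respect to Lebesgue measure.

\begin{thm}\label{thm_main}
Let $f$ be given by \eqref{eq_general} and \eqref{eq_class}.
\begin{enumerate}[(a)]
\item If $\Phi(f)<\infty$, and if $d\ge2$ or $N=2$, then $\meas X(f)<\infty$.
\item If $\Phi(f)<\infty$ and $d=1$, then $f_c:=\sum_jc_jQ_je^{p_j}$ satisfies $\meas X(f_c)<\infty$ for almost every $c\in\dC^N$.
\item If $\Phi(f)=\infty$, then $\lambda f$ has an attracting basin of infinite measure for all small $\lambda\ne0$. Moreover, $\meas F(f)=\infty$ if $0\in F(f)$, and for $d\le2$ each of the sets $F(f)$ and $X(f)$ has measure $0$ or $\infty$.
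\end{enumerate}
\end{thm}

Thus, if $d\ge2$ or $N=2$, then
$$\meas X(\lambda f)<\infty\ \text{ for all }\lambda\neq0\qquad\Longleftrightarrow\qquad\Phi(f)<\infty.$$
If in addition $0\in F(f)$, or if $d\le2$ and $F(f)\ne\emptyset$, the equivalence holds for the single function $f$. Some proviso of this kind is needed: $\sin(\pi z)$ has $\Phi=\infty$, but its Fatou set is empty and almost every point escapes \cite[Example 2]{Bock}. For Hemke's family the answer is particularly simple.

\begin{cor}\label{cor_hemke}
Let $f$ be given by \eqref{eq_hemke} with $P$ non-constant. If
$$\deg P+\deg Q_1+\deg Q_2\ge3,$$
then $\meas X(f)<\infty$. Otherwise $\meas X(f)\in\{0,\infty\}$.
\end{cor}

For instance, $z\sin z$ and $z\sin(z^2)$ have Fatou sets of finite measure. Part (a) of Theorem \ref{thm_main} does not extend to $d=1$ and $N=3$, so the exceptional set in part (b) can be non-empty.

\begin{example}\label{ex}
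The function $h(z)=z\left(e^{iz}+\frac13e^{-iz}-\frac13e^{2iz}\right)$ satisfies $\Phi(h)<\infty$, but $F(h)\setminus I(h)$ has infinite measure.
\end{example}

Wolff's hypotheses involve only the exponents. We next determine the weakest hypothesis of this type, for arbitrary exponential polynomials. If $p_j$ is non-constant, let $d_j$ be its degree, $b_j$ its leading coefficient and $\zeta_1,\dots,\zeta_{d_j}$ its zeros, and put
$$\mu_j:=\frac1{d_j}\sum_l\zeta_l,\qquad v_j:=\frac1{d_j}\sum_l(\zeta_l-\mu_j)^2.$$
A number $\omega$ of modulus $1$ is a \emph{critical direction} if $\re(b_j\omega^{d_j})\le0$ for all non-constant $p_j$. A pair $(j,k)$ is \emph{opposite} at $\omega$ if $b_j\omega^{d_j}=-i|b_j|$ and $b_k\omega^{d_k}=i|b_k|$. For such a pair let
$$\sigma:=\im\frac{\mu_j-\mu_k}{\omega},\qquad\tau:=\im\frac{v_j-v_k}{2\omega^2}.$$
We call the pair \emph{closing} if
$$\min\{d_j,d_k\}\ge2,\ \sigma<0\qquad\text{or}\qquad\min\{d_j,d_k\}\ge3,\ \sigma=0,\ \tau\le0.$$

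\begin{thm}\label{thm_exponents}
For exponents $p_1,\dots,p_N$ as in \eqref{eq_general}, the following are equivalent.
\begin{enumerate}[(i)]
\item $\meas X(f)<\infty$ for all choices of polynomials $Q_j\not\equiv0$.
\item $\meas F(f)<\infty$ for all choices of constants $Q_j\ne0$.
\item $\meas\{z:\max_j\re p_j(z)\le C\}<\infty$ for every $C>0$.
\item Every critical direction has a closing pair.
\end{enumerate}
\end{thm}

In the case \eqref{eq_class}, there is no critical direction if $0$ is interior to the convex hull of the $b_j$. Hence \cite[Theorem 1.1]{Wol} holds for every $d\ge1$. Condition \eqref{eq_wolff} gives $\mu_j=\mu_k$ and $v_j=v_k$, so \cite[Theorem 1.3]{Wol} is also contained in Theorem \ref{thm_exponents}. There are new cases for $d\ge3$ as well, such as $e^{z^3+z^2}+e^{2z^3-z^2}+e^{-z^3}$.

The convergence of $\Phi(f)$ can be decided from the same data. In the case \eqref{eq_class} put
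$$a_{jk}:=\frac{|b_k|\deg Q_j+|b_j|\deg Q_k}{|b_j|+|b_k|}.$$
We call an opposite pair \emph{admissible} if it is closing, or if $d=2$, $\sigma=0$ and $a_{jk}>0$, or if $d=1$ and $a_{jk}>1/2$.

\begin{prop}\label{prop_explicit}
In the case \eqref{eq_class}, $\Phi(f)<\infty$ if and only if every critical direction has an admissible pair.
\end{prop}

We do not describe the exceptional coefficients in Theorem \ref{thm_main}(b). Nor do we determine $\meas X(f)$ for an individual $f$ with $\Phi(f)=\infty$ and $0\in J(f)$, beyond what part (c) says.

Section \ref{sec_f} locates the sets where $f$ or $f'$ is small and proves Proposition \ref{prop_explicit}. Section \ref{sec_pre} gives a criterion for $\meas X(f)<\infty$. In place of the nested squares of \cite{McM,Wol}, it uses a weighted form of Bergweiler's idea \cite[proof of Theorem 1.3]{B18} that taking preimages halves a suitable area. The theorems are proved in Section \ref{sec_proof}, and Example \ref{ex} is treated in Section \ref{sec_ex}.

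\section{The behaviour of $f$}\label{sec_f}

Let $f$ be as in \eqref{eq_general}, and put $T_j:=Q_je^{p_j}$ and $u:=\max_j\re p_j$. It is classical that the $T_j$ are linearly independent and that $f$ is transcendental. The symbols $\lesssim$, $\gtrsim$, $\asymp$ denote inequalities up to positive constant factors, and estimates are meant for large $|z|$ or $r$. Fix $\alpha\in(0,1/4]$ and define the closed sets
$$S:=\{z:u(z)\le|z|^\alpha\},\qquad W:=S\cup\bigcup_{j\ne k}\{z:|\re(p_j(z)-p_k(z))|\le|z|^\alpha\}.$$
The last union is an analogue of the exceptional sets in \cite{Wol}.

For $|\omega|=1$, a statement holds \emph{near $\omega$} if there are $x_0,\eta>0$ such that it holds for all $z=\omega(x+iy)$ with $x>x_0$ and $|y|<\eta x$. If such a region is given for each $\omega$, finitely many of them cover the complement of a disk.

\begin{lemma}\label{lem_exp}
Let $p$ be a polynomial of degree $n\ge1$, and define $b,\mu,v$ for $p$ as above. If $\re(b\omega^n)\ne0$, then $\re p(z)/\re(b\omega^n)\asymp x^n$ near $\omega$. If $b\omega^n=\mp i|b|$, then near $\omega$
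$$\re p(z)=\pm\kappa(z)\,x^{n-1}\left(y-\gamma(x)+O\Big(\frac{1+|y|}{x^2}\Big)\right),\qquad\gamma(x):=\im\frac\mu\omega+\frac1x\im\frac{v}{2\omega^2},$$
where $\kappa(z)\asymp1$.
\end{lemma}

\begin{proof}
The first claim is clear. For large $z$ we have $p=b\varphi^n$ with
$$\varphi(z)=z\exp\Big(\frac1n\sum_l\log\Big(1-\frac{\zeta_l}z\Big)\Big)=z-\mu-\frac v{2z}+O(z^{-2}).$$
Write $\varphi(z)/\omega=x'+iy'$. Then $x'=x+O(1)$ and $y'=y-\gamma(x)+O((1+|y|)/x^2)$. Finally,
$$\re p(z)=\pm|b|\im(x'+iy')^n=\pm n|b|(x')^{n-1}y'\left(1+O((y'/x')^2)\right).\qedhere$$
\end{proof}

Given $\omega$, let $\cN_\pm$ be the set of $j$ with $p_j$ non-constant and $b_j\omega^{d_j}=\mp i|b_j|$. Let $\gamma_j$ be the function $\gamma$ belonging to $p_j$. The opposite pairs are the elements of $\cN_+\times\cN_-$, and for them $\gamma_j(x)-\gamma_k(x)=\sigma+\tau/x$. Near a non-critical direction, $S$ is empty.

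\begin{lemma}\label{lem_S}
\begin{enumerate}[(a)]
\item If every critical direction has an opposite pair, then $\meas(W\cap D(0,r))\lesssim r^{1+\alpha}$.
\item If $\omega$ has a closing pair, then the part of $S$ near $\omega$ has finite measure.
\item If some critical direction has no closing pair, then $u$ is bounded above on a set of infinite measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(j,k)$ be opposite at $\omega$ and $n:=\min\{d_j,d_k\}$. By Lemma \ref{lem_exp}, the points of $S$ near $\omega$ satisfy
\begin{equation}\label{eq_width}
\gamma_k(x)-\delta\le y\le\gamma_j(x)+\delta,\qquad\text{where }0\le\delta\lesssim x^{\alpha+1-n}+(1+|y|)x^{-2}.
\end{equation}
Hence $|y|\lesssim x^\alpha$. Likewise, near any direction, $|\re p(z)|\le|z|^\alpha$ implies $|y|\lesssim x^\alpha$ if $p$ is a non-constant polynomial. This proves (a).

If $n\ge2$, then \eqref{eq_width} shows that $y$ is bounded and lies in an interval of length at most $\sigma+\tau/x+O(x^{\alpha+1-n}+x^{-2})$. For a closing pair and large $x$, this is negative or at most $O(x^{\alpha-2})$. This proves (b).

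For (c), let $\omega$ be the direction in question and work in the half-strip $x>x_0$, $|y|\le y_0:=1+\max_j|\mu_j|$. There $\re p_j$ is bounded above unless $j\in\cN_+\cup\cN_-$ and $d_j\ge2$. For the latter indices put $\varepsilon_j(x):=L/x$ if $d_j=2$ and $\varepsilon_j(x):=-L/x^2$ if $d_j\ge3$, with a large constant $L$. Impose the conditions
\begin{equation}\label{eq_region}
|y|\le y_0,\qquad y\le\gamma_j(x)+\varepsilon_j(x)\ \ (j\in\cN_+),\qquad y\ge\gamma_k(x)-\varepsilon_k(x)\ \ (k\in\cN_-).
\end{equation}
By Lemma \ref{lem_exp}, $u$ is bounded above on this region. Every pair $(j,k)$ occurring in \eqref{eq_region} has $\sigma\ge0$, and if $\sigma=0$, then $\min\{d_j,d_k\}=2$ or $\tau>0$. In all cases $\sigma+\tau/x+\varepsilon_j+\varepsilon_k\gtrsim1/x$ if $L$ is large. So \eqref{eq_region} defines an interval of length $\gtrsim1/x$ for each large $x$, and the region has infinite measure.
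\end{proof}

\begin{lemma}\label{lem_adm}
Assume \eqref{eq_class} and that every critical direction has an admissible pair. Then $\Phi(f)<\infty$. If $d\le2$, there are $a>1-d/2$, independent of $\alpha$, and a Borel set $S_1\subset S$ with $\meas(S\setminus S_1)<\infty$ such that
$$m(z)\gtrsim|z|^a\quad\text{for }z\in S_1.$$
For $d=1$ we may take $S_1=S$.
\end{lemma}

\begin{proof}
Outside $S$ we have $m(z)\gtrsim\exp(|z|^\alpha)$, so only the integral over $S$ matters. For $d\ge3$, Lemma \ref{lem_S}(b) gives $\meas S<\infty$.

Let $d\le2$. By the same lemma it suffices to consider $S$ near a direction $\omega$ with a pair $(j,k)$ that is admissible but not closing. Put $t:=|b_k|/(|b_j|+|b_k|)$, so that $tb_j+(1-t)b_k=0$. With $p:=tp_j+(1-t)p_k$ we have
$$m\ge|T_j|^t|T_k|^{1-t}\asymp|z|^{a_{jk}}e^{\re p}.$$
If $d=1$, then $p$ is constant. If $d=2$, then $\sigma=0$, and by \eqref{eq_width} the coordinate $y$ is bounded and confined to an interval of length $O(x^{\alpha-1})$. Moreover,
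$$p(z)=2it|b_j|\,\frac{\mu_j-\mu_k}\omega\,(x+iy)+\text{const}$$
has bounded real part, since $(\mu_j-\mu_k)/\omega$ is real.

Let $S_1$ be the union of these parts of $S$ if $d=2$, and let $S_1:=S$ if $d=1$. Let $a$ be the least of the numbers $a_{jk}$ used. Then $m\gtrsim|z|^a$ on $S_1$ and $\meas(S_1\cap D(0,r))\lesssim r^{2-d+\alpha}$. Choosing $\alpha<2a-2+d$ and summing over dyadic annuli gives $\Phi(f)<\infty$.
\end{proof}

In the case \eqref{eq_class} we have $T_j(z+\zeta/(dz^{d-1}))/T_j(z)\to e^{b_j\zeta}$ as $z\to\infty$, locally uniformly in $\zeta$. Hence
\begin{equation}\label{eq_rescale}
g_z(\zeta):=\frac{1}{m(z)}f\Big(z+\frac\zeta{dz^{d-1}}\Big)=\sum_{j=1}^N\beta_j(z)e^{b_j\zeta}+o(1),\qquad\beta_j:=\frac{T_j}m,
\end{equation}
where $\max_j|\beta_j(z)|=1$.

\begin{lemma}\label{lem_local}
Assume \eqref{eq_class} and fix $L>0$. On $D(z,L|z|^{1-d})$ we have $m\asymp m(z)$ and $|f^{(k)}|\lesssim|z|^{k(d-1)}m(z)$ for $k=0,1,2$. There is $\nu$ such that, for all large $z$, the function $f$ takes no value more than $\nu$ times in this disk.
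\end{lemma}

\begin{proof}
The estimates follow from the limit relations above. By \eqref{eq_rescale}, every sequence $z_n\to\infty$ has a subsequence along which $g_{z_n}$ converges to a non-constant entire function. Hurwitz's theorem now gives the last claim.
\end{proof}

The next lemma generalizes the computations for $\sin(z^2)$ and $e^{iz}\sinh(z^3)$ in \cite{Wol}. Together with Lemma \ref{lem_adm}, it proves Proposition \ref{prop_explicit}.

\begin{lemma}\label{lem_nonadm}
Assume \eqref{eq_class} and that some critical direction $\omega$ has no admissible pair. Then $\Phi(f)=\infty$, and $\meas f^{-1}(D(0,\varepsilon))=\infty$ for all $\varepsilon>0$. If $d\le2$, then $\meas f^{-1}(Y)=\infty$ for every Borel set $Y$ of positive measure.
\end{lemma}

\begin{proof}
First let $d\ge3$. There is $\delta>0$ with $\gamma_j(x)-\gamma_k(x)\ge3\delta/x$ for all opposite pairs and large $x$. The region \eqref{eq_region}, now with $\varepsilon_j(x):=-\delta/x$ for all $j$, has infinite measure. On it $-u\gtrsim x$ by Lemma \ref{lem_exp}, so $m$ and $f$ tend to $0$ there. This proves the claims.

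Now let $d\le2$. We begin by showing that
\begin{equation}\label{eq_min}
\min_{|z|=r}m(z)\lesssim r^{1-d/2}.
\end{equation}
Terms with $j\notin\cN_+\cup\cN_-$ tend to $0$ near $\omega$ and can be ignored.

If $d=2$, put $s_j:=\im(\mu_j/\omega)$. Every opposite pair has $s_k\le s_j$, with equality only if $Q_j$ and $Q_k$ are constant. Choose $y$ with $y\le s_j$ for $j\in\cN_+$ and $y\ge s_k$ for $k\in\cN_-$, making all these inequalities strict if possible. By Lemma \ref{lem_exp}, on the ray $z=\omega(x+iy)$ the terms with strict inequality tend to $0$ and the others are bounded.

If $d=1$, then $a_{jk}\le1/2$ for all opposite pairs. This means that there is a real $\theta$ with
$$\deg Q_j+\theta|b_j|\le\tfrac12\quad(j\in\cN_+),\qquad\deg Q_k-\theta|b_k|\le\tfrac12\quad(k\in\cN_-).$$
Then $m\lesssim x^{1/2}$ on the curve $y=\theta\log x$. This proves \eqref{eq_min}.

For large $r$ choose $z_r$ with $|z_r|=r$ as follows. If the minimum in \eqref{eq_min} exceeds $1$, let $z_r$ be a point where it is attained. Otherwise let $m(z_r)=1$, which is possible since $\max_{|z|=r}m(z)\to\infty$. Thus $1\le m(z_r)\lesssim r^{1-d/2}$.

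If $d=1$ and $m(z_r)>1$, then $|T_j(z_r)|=m(z_r)$ for at least two indices. Indeed, otherwise a single $|T_j|$ has a local minimum on the circle at $z_r$, so $z_rT_j'(z_r)/T_j(z_r)$ is real. This gives $\im(b_jz_r)=O(1)$ and $|\re(b_jz_r)|\asymp r$, contradicting $1<|T_j(z_r)|\lesssim r^{1/2}$.

Fix $w\ne0$. By \eqref{eq_rescale}, every sequence $r\to\infty$ has a subsequence along which $g_{z_r}-w/m(z_r)$ converges to a function $\beta_0+\sum_j\beta_je^{b_j\zeta}$. At least two of $\beta_0,\dots,\beta_N$ are non-zero. This is clear if $\beta_0\ne0$. If $\beta_0=0$, then $m(z_r)\to\infty$, so $d=1$ and the previous paragraph applies. By Hadamard's factorization theorem and the linear independence of exponentials, the limit has a zero. So by Hurwitz's theorem there is $L$ such that $D(z_r,Lr^{1-d})$ contains a $w$-point of $f$ for every large $r$.

For $r=(5Ln)^{1/d}$ and large integers $n$ these disks are disjoint. By Lemma \ref{lem_local}, on the $n$-th disk we have $1+m^2\lesssim r^{2-d}$ and $|f'|^2\lesssim r^d\asymp n$. This disk therefore contributes $\gtrsim r^{2-2d}r^{d-2}\asymp1/n$ to $\Phi(f)$, so $\Phi(f)=\infty$. Also $\sum_{f(z)=w}|f'(z)|^{-2}=\infty$. The integral of this sum over $w\in Y$ equals $\meas f^{-1}(Y)$, which completes the proof.
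\end{proof}

We turn to lower bounds for $|f|$ and $|f'|$. For any $f$ as in \eqref{eq_general}, the number $n(r,w)$ of $w$-points in $\overline{D(0,r)}$ satisfies
\begin{equation}\label{eq_count}
n(r,w)\lesssim r^d\qquad\text{uniformly in }w\in\dC.
\end{equation}
To see this, fix $z_1,z_2$ with $|f(z_1)-f(z_2)|\ge2$. Given $w$, choose $l$ with $|f(z_l)-w|\ge1$, and apply Jensen's formula at $z_l$ to $(f-w)/(f(z_l)-w)$. The modulus of this function is at most $1+|f-f(z_l)|$.

\begin{lemma}\label{lem_large}
\begin{enumerate}[(a)]
\item The set $E:=\{z\notin S:\min\{|f(z)|,|f'(z)|\}<e^{0.9u(z)}\}$ satisfies $\int_E(1+|z|)^K<\infty$ for every $K>0$.
\item Assume \eqref{eq_class} with $d=2$, and let $\varepsilon>0$. Then $|f(z)|\ge|z|^{-\varepsilon}m(z)$ and $|f'(z)|\ge|z|^{1-\varepsilon}m(z)$ outside a set of finite measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be holomorphic with $0<|g|\le M$ in $D(z,\rho)$. Harnack's inequality for $\log(M/|g|)$ gives $|g|\le M^{2/3}|g(z)|^{1/3}$ in $D(z,\rho/2)$. Hence
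\begin{equation}\label{eq_harnack}
|g^{(k)}(z)|\le k!\,(2/\rho)^kM^{2/3}|g(z)|^{1/3}\qquad(k\ge0).
\end{equation}

(a) Write $f^{(k)}=\sum_jQ_{jk}e^{p_j}$ for $0\le k<N$, with polynomials $Q_{jk}$. Since the Wronskian of the $T_j$ does not vanish identically, $\det(Q_{jk})\not\equiv0$. By Cramer's rule there is $K_0$ such that, for large $z$,
$$e^{u(z)}\le|z|^{K_0}\max_{0\le k<N}|f^{(k)}(z)|.$$
Increasing $K_0$, we also have $|f|\le|z|^{K_0}e^{u(z)}$ in $D(z,|z|^{-d})$.

Let $L\ge d$, $z\notin S$ and $|f(z)|<e^{0.9u(z)}$. If $f$ has no zero in $D(z,|z|^{-L})$, then \eqref{eq_harnack} yields $e^{u(z)/30}\lesssim|z|^{2K_0+LN}$. This is false for large $z$, because $u(z)>|z|^\alpha$. So all large points $z$ of this kind lie within $|z|^{-L}$ of a zero of $f$. By \eqref{eq_count}, those with $r\le|z|\le2r$ form a set of measure $O(r^{d-2L})$, and $L$ is arbitrary.

The same argument applies to $f'$. It has the same exponents as $f$, except that a constant one may disappear, which does not affect $u(z)$ for large $z\notin S$.

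(b) By \eqref{eq_rescale} and the invertibility of the Vandermonde matrix of the $b_j$, we have $\max_{0\le k<N}|g_z^{(k)}(0)|\gtrsim1$. Also $|g_z|\lesssim1$ in $D(0,1)$. Put $\delta:=\varepsilon/(3N)$. If $z$ is large and $|g_z(0)|<|z|^{-\varepsilon}$, then \eqref{eq_harnack} forces $g_z$ to have a zero in $D(0,|z|^{-\delta})$. Thus $z$ lies within $|z|^{-1-\delta}$ of a zero of $f$. By \eqref{eq_count}, these points have measure $O(r^{-2\delta})$ in $r\le|z|\le2r$, which is summable over dyadic $r$.

Finally, apply this with $\varepsilon/2$ to $f'$, whose largest term has modulus $\asymp|z|m(z)$.
\end{proof}

\section{Preimages}\label{sec_pre}

In this section we reduce the finiteness of $\meas X(f)$ to an estimate inside $S$. We start with the weighted form of the argument from \cite{B18}.

\begin{lemma}\label{lem_transfer}
Let $G$ be a Borel set on which $f'\ne0$, and let $\psi:\dC\to(0,\infty)$ be a Borel function with
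$$\sum_{z\in G,\ f(z)=w}\frac{\psi(z)}{|f'(z)|^2}\le\frac12\psi(w)\qquad\text{for all }w\in\dC.$$
For a Borel set $Y$ put $Y_0:=Y$ and $Y_{n+1}:=G\cap f^{-1}(Y_n)$. Then $\int_{Y_n}\psi\le2^{-n}\int_Y\psi$.
\end{lemma}

\begin{proof}
By the change of variables formula, $\int_{Y_{n+1}}\psi$ is the integral of the displayed sum over $w\in Y_n$.
\end{proof}

Define
$$\Lambda(z):=\frac{1+|f(z)/z|^{3/2}}{|f'(z)|^2}.$$

\begin{prop}\label{prop_crit}
Let $f$ be as in \eqref{eq_general}, and suppose that every critical direction has an opposite pair. Suppose also that there is a Borel set $H\subset S$ with $\meas(S\setminus H)<\infty$ such that $|f(z)|\ge|z|^\alpha$ and $|f'(z)|\ge1$ for large $z\in H$, and
\begin{equation}\label{eq_crit}
\lim_{R\to\infty}\ \sup_{w\in W}\ \sum_{z\in H,\ |z|>R,\ f(z)=w}\Lambda(z)=0.
\end{equation}
Then $\meas X(f)<\infty$.
\end{prop}

\begin{proof}
For large $R$ put
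$$G_1:=\{z:|z|>R\}\setminus(S\cup E),\qquad G_2:=\{z\in H:|z|>R\},\qquad G:=G_1\cup G_2.$$
Let $K:=d/\alpha+2$. Define $\psi_1(z):=1$ for $z\in W$ and $\psi_1(z):=(1+|z|)^K$ otherwise. We claim that, if $R$ is large, then
\begin{equation}\label{eq_half}
\sum_{z\in G,\ f(z)=w}\frac{\psi_1(z)}{\psi_1(w)}\Lambda(z)\le\frac12\qquad\text{for all }w\in\dC.
\end{equation}
On $G_1$ we have $|f|\le e^{1.1u}$ and $|f'|\ge e^{0.9u}$. So a term with $z\in G_1$ is at most $2(1+|z|)^K\exp(-0.15|z|^\alpha)$. By \eqref{eq_count}, the sum of these terms tends to $0$ as $R\to\infty$, uniformly in $w$.

On $G_2$ we have $\psi_1=1$. If $w\in W$, the sum over $G_2$ is small by \eqref{eq_crit}. If $w\notin W$, every $z\in G_2$ with $f(z)=w$ satisfies $R<|z|\le|w|^{1/\alpha}$. By \eqref{eq_count}, the sum over these $z$ is empty or
$$\lesssim|w|^{d/\alpha}|w|^{3/2-K}=|w|^{-1/2}\le R^{-\alpha/2}.$$
This proves \eqref{eq_half}. Since $(1+|w|)/(1+|z|)\le\max\{1,|w/z|\}$, Lemma \ref{lem_transfer} applies both to $\psi_1$ and to $\psi_2(z):=\psi_1(z)(1+|z|)^{-3/2}$.

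First take $\psi=\psi_1$ and $Y=\dC\setminus G\subset\overline{D(0,R)}\cup E\cup(S\setminus H)$. Then $\int_Y\psi_1<\infty$ by Lemma \ref{lem_large}(a). As $\psi_1\ge1$, the set $\bigcup_nY_n$ of points whose orbits do not stay in $G$ has finite measure.

Next take $\psi=\psi_2$ and $Y=W$. Then $\int_W\psi_2<\infty$ by Lemma \ref{lem_S}(a). By the Borel--Cantelli lemma, almost every orbit that stays in $G$ visits $W$ only finitely often.

By the invariance of $X(f)$, it remains to show that $z_0\in A(f)\cap J(f)$ if all points $z_n:=f^n(z_0)$ satisfy $z_n\notin W$ and $|z_n|>R$. For large $z\notin W$, choose $j$ with $\re p_j(z)=u(z)$. Then $p_j$ is non-constant and $\re p_k(z)<u(z)-|z|^\alpha$ for $k\neq j$. Hence $f=(1+o(1))T_j$ and $f'=(1+o(1))p_j'T_j$ at $z$. If $R$ is large, it follows that
\begin{equation}\label{eq_outside}
|f(z)|\ge\exp(|z|^{\alpha/2}),\qquad\left|\frac{zf'(z)}{f(z)}\right|\asymp|z|^{d_j}\gtrsim\log|f(z)|\qquad(z\notin W,\ |z|>R).
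\end{equation}
In particular, $z_n\to\infty$.

Put $q:=2(d+2)/\alpha$ and $R_n:=M^n(R_0,f)$. Here $R_0\ge q$ is so large that $r<M(r,f)\le\exp(r^{d+1})$ for $r\ge R_0$. If $|z_l|\ge R_n^q$, then $|z_{l+1}|\ge\exp(R_n^{d+2})\ge R_{n+1}^q$. By induction, $z_0\in A(f)$; compare \cite[Lemma 2.1]{B18}.

For the Julia set we use a variant of \cite[Theorem 3.1]{Six}. Put $\chi_n:=|(f^n)'(z_0)|/(|z_n|\log|z_n|)$. By \eqref{eq_outside},
$$\frac{\chi_{n+1}}{\chi_n}=\left|\frac{z_nf'(z_n)}{f(z_n)}\right|\frac{\log|z_n|}{\log|f(z_n)|}\gtrsim\log|z_n|,$$
so $\chi_n\to\infty$. If $z_0$ were in $F(f)$, the functions $\log|f^n|$ would be positive and harmonic in a fixed disk around $z_0$ for large $n$. Harnack's gradient estimate would then bound $\chi_n$. Thus $z_0\in J(f)$.
\end{proof}

\section{Proof of Theorems \ref{thm_main} and \ref{thm_exponents}}\label{sec_proof}

We use the following observation twice. Given an entire function $f$ and $C>0$, for small $\lambda\ne0$ the function $\lambda f$ maps $D(0,1)\cup\{z:|f(z)|\le C\}$ into $D(0,1/2)$. By the Schwarz lemma, this set then lies in an attracting basin of $\lambda f$.

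\begin{proof}[Proof of Theorem \ref{thm_exponents}]
Clearly (i) implies (ii). The observation, applied to $\sum_je^{p_j}$, shows that (ii) implies (iii). Lemma \ref{lem_S}(c) shows that (iii) implies (iv). If (iv) holds, then $\meas S<\infty$ by Lemma \ref{lem_S}(b), and Proposition \ref{prop_crit} with $H=\emptyset$ gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(c)]
By Proposition \ref{prop_explicit}, Lemma \ref{lem_nonadm} applies. The claims follow from that lemma, the observation above, and the complete invariance of $F(f)$ and $X(f)$.
\end{proof}

From now on we assume \eqref{eq_class} and $\Phi(f)<\infty$. Then every critical direction has an admissible pair.

\begin{proof}[Proof of Theorem \ref{thm_main}(a) for $d\ge2$]
For $d\ge3$ admissible pairs are closing, so Theorem \ref{thm_exponents} applies.

Let $d=2$. Take $a$ and $S_1$ from Lemma \ref{lem_adm}, with $\alpha\le a/8$. Let $H$ be the set of $z\in S_1$ with $|f(z)|\ge|z|^{-\alpha}m(z)$ and $|f'(z)|\ge|z|^{1-\alpha}m(z)$. By Lemma \ref{lem_large}(b), $\meas(S\setminus H)<\infty$. For large $z\in H$ we have $|f(z)|\ge|z|^\alpha$, $|f'(z)|\ge1$ and
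$$\Lambda(z)\lesssim|z|^{2\alpha-2}m(z)^{-1/2}\lesssim|z|^{-2-a/4}.$$
Now \eqref{eq_count} gives \eqref{eq_crit}, and Proposition \ref{prop_crit} applies.
\end{proof}

For $d=1$ this argument fails, and we have to control the position of the critical values. If there is no critical direction, Theorem \ref{thm_exponents} gives all claims. So assume there is one. By Lemma \ref{lem_adm}, after decreasing $a$ and choosing $\alpha$ small, we have
\begin{equation}\label{eq_d1}
m(z)\gtrsim|z|^a\ \text{ on }S,\qquad\text{where}\quad1+5\alpha<2a\le\tfrac32.
\end{equation}
The exponents are linear and there is an opposite pair. Hence there are $C>0$ and a finite subset $\Gamma$ of the unit circle with
\begin{equation}\label{eq_W}
W\subset\bigcup_{\omega\in\Gamma}\{z:|\re(\omega z)|\le C(1+|z|^\alpha)\}.
\end{equation}
By a \emph{square} we mean a closed unit square of the integer grid. By \eqref{eq_W},
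\begin{equation}\label{eq_squares}
S\cap\{z:n\le|z|\le n+1\}\ \text{ meets }O(n^\alpha)\text{ squares.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_main}(a) for $d=1$, $N=2$]
Put $t:=|b_2|/(|b_1|+|b_2|)$, $\xi:=T_1/T_2$ and $\xi_0:=t/(1-t)=-b_2/b_1$. Then
\begin{equation}\label{eq_xi}
m=|T_2|\max\{1,|\xi|\},\qquad f=T_2(\xi+1),\qquad f'=b_1T_2(\xi-\xi_0)+O(m/|z|).
\end{equation}
Let $H$ consist of the large $z\in S$ for which both $|\xi(z)+1|$ and $|\xi(z)-\xi_0|$ are at least $|z|^{-1/2-\alpha}$.

We have $\xi(z+\zeta)/\xi(z)\to e^{(b_1-b_2)\zeta}$ locally uniformly as $z\to\infty$. So $|\xi'|\asymp|\xi|$, and $\xi$ is injective in disks of a fixed radius around large points. Therefore $S\setminus H$ has measure $O(n^{-1-2\alpha})$ in each square counted in \eqref{eq_squares}, and $\meas(S\setminus H)<\infty$.

Put $s:=\min\{1,|\xi-\xi_0|\}$. On $H$, \eqref{eq_xi} gives $|f|\gtrsim|z|^{-1/2-\alpha}m$ and $|f'|\gtrsim sm\ge|z|^{-1/2-\alpha}m$. By \eqref{eq_d1}, for large $z\in H$ we get $|f(z)|\ge|z|^\alpha$, $|f'(z)|\ge1$ and
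\begin{equation}\label{eq_Lambda}
\Lambda(z)\lesssim s^{-2}\left(m^{-2}+|z|^{-3/2}m^{-1/2}\right)\lesssim s^{-2}|z|^{-2a}.
\end{equation}

Now $|f|=|T_1|^t|T_2|^{1-t}\cdot|1+\xi||\xi|^{-t}$. Here $tp_1+(1-t)p_2$ is constant, and $\log(1+\xi)-t\log\xi$, as a function of $\xi$, has a critical point at $\xi_0$. Hence there are constants $s_0\in(0,1)$ and $C_1$ with
$$\log|f(z)|=a_{12}\log|z|+C_1+O(s^2+1/|z|)\qquad\text{if }s\le s_0.$$
Given $w\ne0$, define $\rho>0$ by $\log|w|=a_{12}\log\rho+C_1$. Let $z\in H$ and $f(z)=w$. If $s\le s_0$, then $\big||z|-\rho\big|\le C_2(s^2|z|+1)$, with $C_2$ independent of $w$. So we have $s>s_0$, or $\big||z|-\rho\big|\le2C_2$, or $s^{-2}\le2C_2|z|/\big||z|-\rho\big|$. Since always $s^{-2}\le|z|^{1+2\alpha}$, in all three cases
$$s^{-2}\lesssim1+\frac{|z|^{1+2\alpha}}{1+\big||z|-\rho\big|}.$$
By \eqref{eq_squares} and Lemma \ref{lem_local}, there are $O(n^\alpha)$ such points $z$ with $n\le|z|\le n+1$. By \eqref{eq_Lambda} and \eqref{eq_d1}, the sum of $\Lambda(z)$ over those with $r\le|z|\le2r$ is
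$$\lesssim r^{\alpha-2a}\left(r+r^{1+2\alpha}\log r\right)\lesssim r^{-\alpha},$$
uniformly in $w$. This gives \eqref{eq_crit}, and Proposition \ref{prop_crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(b)]
It suffices to consider $c$ in a closed polydisk contained in $(\dC\setminus\{0\})^N$. Let $\dP$ be normalized Lebesgue measure on it. The sets $S$ and $W$ do not depend on $c$. We keep the function $m$ belonging to $f$, and implied constants are independent of $c$.

\emph{Step 1.} For large $z$, all $s,t>0$ and $\omega\in\Gamma$, writing $m=m(z)$, we claim that
\begin{gather}
\dP(|f_c(z)|\le t)+\dP(|f_c'(z)|\le t)\lesssim t^2/m^2,\label{eq_P1}\\
\dP\big(|f_c'(z)|\le t,\ |\re(\omega f_c(z))|\le s\big)\lesssim t^2s/m^3.\label{eq_P2}
\end{gather}
Note that $T_k'=(b_k+o(1))T_k$ for all $k$. Choose $j$ with $|T_j(z)|=m$. Integrating first in $c_j$ gives \eqref{eq_P1}, and also $\dP(|\re(\omega f_c(z))|\le s)\lesssim s/m$. The latter implies \eqref{eq_P2} for $t\ge\delta m$, where $\delta>0$ is any fixed constant.

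If $\delta$ is small and $t<\delta m$, the event in \eqref{eq_P2} is empty unless $|T_k(z)|\ge\delta m$ for some $k\ne j$. In that case fix all coordinates except $c_j$ and $c_k$. The affine map $(c_j,c_k)\mapsto(f_c(z),f_c'(z))/m$ has determinant of modulus at least $\delta|b_j-b_k|/2$, and its values on the polydisk are uniformly bounded. It maps the event into a set of volume $\lesssim(s/m)(t/m)^2$. This proves \eqref{eq_P2}.

\emph{Step 2.} Fix a large $R_0$. Let $H_c$ be the set of $z\in S$ with $|z|\ge R_0$ such that
$$|f_c(z)|\ge|z|^\alpha,\qquad|f_c'(z)|\ge1,\qquad\text{and}\qquad|f_c'(z)|>\sqrt{m(z)}\ \text{ if }f_c(z)\in W.$$
By \eqref{eq_W}, $f_c(z)\in W$ implies $|\re(\omega f_c(z))|\lesssim m(z)^\alpha$ for some $\omega\in\Gamma$. So for large $z\in S$, Step 1 and \eqref{eq_d1} give
$$\dP(z\notin H_c)\lesssim|z|^{2\alpha}m^{-2}+m^{\alpha-2}\lesssim|z|^{2\alpha-2a}.$$
Since $\sum_nn^{3\alpha-2a}<\infty$, it follows from \eqref{eq_squares} and Fubini's theorem that $\meas(S\setminus H_c)<\infty$ for almost every $c$.

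\emph{Step 3.} Let $B$ be a square meeting $S\cap\{z:|z|\ge R_0\}$. Let $r_B$ and $m_B$ be the values of $|z|$ and $m$ at its centre. On $B$ we have $m\asymp m_B$ and $|f_c|,|f_c'|,|f_c''|\le C_3m_B$ for a constant $C_3\ge1$. Let $t$ range over the numbers $2^l\sqrt{m_B}$, $l\ge0$, that are at most $2C_3m_B$. Define the closed events
$$\cE_B(t):=\{c:\ |f_c'(z)|\le t\text{ and }f_c(z)\in W\text{ for some }z\in B\}.$$
Choose a set of $O(m_B^2/t^2)$ points in $B$ such that each $z\in B$ is within $t/m_B$ of one of them, say $z'$. If $z$ is as in the definition of $\cE_B(t)$, then $|f_c'|\lesssim t$ on the segment $[z,z']$, and so $|f_c(z')-f_c(z)|\lesssim t^2/m_B$. As $t^2\ge m_B$, we obtain
$$|f_c'(z')|\lesssim t\qquad\text{and}\qquad|\re(\omega f_c(z'))|\lesssim m_B^\alpha+t^2/m_B\lesssim t^2m_B^{\alpha-1}$$
for some $\omega\in\Gamma$. Summing \eqref{eq_P2} over $z'$ and $\omega$ yields $\dP(\cE_B(t))\lesssim t^2m_B^{\alpha-2}$. Hence
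$$\Theta_B:=\left(1+(m_B/r_B)^{3/2}\right)\sum_tt^{-2}\,\mathbf 1_{\cE_B(t)}$$
has expectation
$$\lesssim\left(1+(m_B/r_B)^{3/2}\right)m_B^{\alpha-2}\log m_B\lesssim m_B^{2\alpha-2}+r_B^{-3/2}\lesssim r_B^{2\alpha-2a}.$$
By \eqref{eq_squares}, $\sum_B\Theta_B(c)<\infty$ for almost every $c$.

Fix $c$ with this property and that of Step 2, and let $\Lambda$ refer to $f_c$. Let $z\in H_c\cap B$ and $f_c(z)\in W$. Then $|f_c'(z)|\gtrsim\sqrt{m_B}$, so the least $t\ge|f_c'(z)|$ in our range satisfies $t\lesssim|f_c'(z)|$. As $c\in\cE_B(t)$, we get $\Lambda(z)\lesssim\Theta_B(c)$. By Lemma \ref{lem_local}, $f_c$ takes each value at most $\nu$ times in each distant square, for some $\nu$ depending on $c$. So for large $R$ the supremum in \eqref{eq_crit} is $\lesssim\nu\sum_{r_B>R-1}\Theta_B(c)$, which tends to $0$. Proposition \ref{prop_crit} now gives $\meas X(f_c)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_hemke}]
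Critical directions exist, and at each of them the two indices form an opposite pair. Since $P$ and $-P$ have the same zeros, $\sigma=\tau=0$. Also $a_{12}=(\deg Q_1+\deg Q_2)/2$. So the pair is admissible exactly when $\deg P+\deg Q_1+\deg Q_2\ge3$. Now apply Proposition \ref{prop_explicit} and Theorem \ref{thm_main}.
\end{proof}

\section{Verification of Example \ref{ex}}\label{sec_ex}

For the function $h$ we have $m(z)\ge\frac13|z|e^{|\im z|}$, so $\Phi(h)<\infty$. On the other hand,
$$h(z)=z-\tfrac13ze^{-iz}(e^{iz}-1)^3,$$
so the points $2\pi n$ are parabolic fixed points. We show that their petals have infinite total measure.

For $n\ge1$ choose $\rho_n\in\dC$ with $\rho_n^2=3i/(2\pi n)$. Then
$$h_n(\zeta):=\frac{h(2\pi n+\rho_n\zeta)-2\pi n}{\rho_n}=\zeta-\zeta^3(1+\varepsilon_n(\zeta)),$$
where $\varepsilon_n\to0$ uniformly in $D(0,1)$. Hence, for small $\zeta\ne0$ and uniformly for large $n$,
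$$h_n(\zeta)^{-2}=\zeta^{-2}+2(1+\varepsilon_n(\zeta))+O(\zeta^2).$$
So there is $L>0$ such that the non-empty bounded open set $U:=\{\zeta\ne0:\re(\zeta^{-2})>L\}$ satisfies $h_n(U)\subset U$ for all large $n$. For these $n$ the sets $2\pi n+\rho_nU$ are mapped into themselves by $h$, and by Montel's theorem they lie in $F(h)\setminus I(h)$. For large $n$ they are disjoint, and they have measure $3\meas(U)/(2\pi n)$. Thus $\meas(F(h)\setminus I(h))=\infty$.

\end{document}
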